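\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Infinitely many positive solutions for a Schr\"odinger-Poisson system without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the system
\[
-\Delta u+u+V(x)\phi u=|u|^{p-1}u,\qquad -\Delta\phi=V(x)u^2\qquad\hbox{in }\R^3,
\]
where $1<p<5$ and $V$ is bounded and non-negative. We find infinitely many positive solutions when $V(x)=a|x|^{-m}+O(|x|^{-m-\theta})$ in the $C^1$ sense, for all $a,m,\theta>0$ and with no symmetry or smallness assumption. If $p\ge3$ no expansion is needed: it is enough that $V=O(|x|^{-1/2})$ and that $V$ decays more slowly than every exponential. For axially symmetric $V$, and all $p$, the upper bound can be relaxed to $V=o((\log|x|)^{-1/2})$. A non-existence theorem shows that this power of the logarithm is the best one valid for all $p$.
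\end{abstract}

\section{Introduction and main results}

This paper deals with the Schr\"odinger-Poisson system
\begin{equation}\tag{$\mathcal{SP}$}
\left\{\begin{array}{ll}
-\Delta u+u+V(x)\phi u=|u|^{p-1}u,&x\in\R^3,\\
-\Delta\phi=V(x)u^2,&x\in\R^3.
\end{array}\right.
\end{equation}
Throughout, $1<p<5$ and $V$ is bounded, measurable and non-negative. The system describes a charged wave interacting with its own electrostatic field, and $V$ plays the role of a charge density; see \cite{BF,CV,Ru}.

The second equation is solved by $\phi_u=G*(Vu^2)$, with $G(x)=1/(4\pi|x|)$. Thus the system reduces to
\begin{equation}\tag{$\mathcal{SP}'$}\label{SP}
-\Delta u+u+V(x)\phi_uu=|u|^{p-1}u,\qquad u\in H^1(\R^3).
\end{equation}
Its positive solutions are the non-zero critical points of the $C^2$ functional $I=I_0+\frac14D$, where
\[
I_0(u)=\frac12\int(|\nabla u|^2+u^2)-\frac1{p+1}\int u_+^{p+1},\qquad D(u)=\int V\phi_uu^2 .
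\]
Consider the following condition:
\begin{itemize}
\item[(V)] for some $a,m,\theta>0$, $\ V(x)=a|x|^{-m}+O(|x|^{-m-\theta})$ as $|x|\to\infty$.
\end{itemize}
For \emph{radial} $V$ satisfying (V), infinitely many non-radial positive solutions were found by d'Avenia, Pomponio and Vaira \cite{DPV} when $m>\frac32$, and by Li, Peng and Yan \cite{LPY} when $m>\frac12$. Solutions of another shape, again for radial coefficients with algebraic decay, are constructed in \cite{WTH}.

These papers follow the work of Wei and Yan \cite{WY} on
\begin{equation}\label{NLS}
-\Delta u+(1+W(x))u=u^p\qquad\hbox{in }\R^N.
\end{equation}
Wei and Yan conjectured that radial symmetry is unnecessary if $W$ satisfies (V) with $m>1$ (see \cite{dPWY} for this formulation). Symmetry has been removed for small $W$ \cite{CPS,AW}, an approach carried over to Schr\"odinger-Poisson systems in \cite{QWY}. It has also been removed for $W$ exponentially close to a radial function \cite{MP}; see \cite{DS} for a planar result. Under (V) the conjecture is known if $\theta>2$ and $m\min\{1,\frac{p-1}2\}>2$. This is due to del Pino, Wei and Yao \cite{dPWY} for $N=2$, and to He, Liu, Wang and Wu \cite{HLWW} for $N\ge3$.

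Our first result removes both the symmetry and the restriction on $m$.

\begin{thm}\label{T1}
Let $V$ satisfy {\rm(V)}. Assume either that $\theta>1$, or that $V$ is $C^1$ near infinity with $\nabla(V-a|x|^{-m})=O(|x|^{-m-1-\theta})$. Then \eqref{SP} has infinitely many non-radial positive solutions.
\end{thm}

The solutions are built from the positive radial solution $U\in H^1(\R^3)$ of $-\Delta U+U=U^p$. Put $U_P=U(\cdot-P)$ and $e_j=(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0)$. Theorem \ref{T1} follows from a more precise statement.

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, for every large $k$ there is a positive solution
\[
u_k=\sum_{j=1}^kU_{P_j}+w_k,\qquad P_j=r_k\,g_k(e_j+o(1)),\qquad r_k=\Big(\frac m\pi+o(1)\Big)k\log k,
\]
where $g_k\in SO(3)$, $\min_{i\ne j}|P_i-P_j|=(2m+o(1))\log k$ and $w_k\to0$ uniformly.
\end{thm}

The next result needs no asymptotic expansion and no regularity. From below we only require
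\begin{itemize}
\item[(L)] $V(x)e^{t|x|}\to+\infty$ as $|x|\to\infty$, for every $t>0$.
\end{itemize}

\begin{thm}\label{T3}
Let $V$ satisfy {\rm(L)} and $V(x)=O(|x|^{-1/2})$. If $3\le p<5$, then \eqref{SP} has infinitely many positive solutions. If $1<p<3$, the same is true with $\lambda V$ in place of $V$, for almost every $\lambda>0$.
\end{thm}

The same proof applies to \eqref{NLS} and gives the conjecture of Wei and Yan; see Remark \ref{rem}.

One may hope that (L) and $V\to0$ are always sufficient. This is false, even for radial $V$.

\begin{thm}\label{T4}
\begin{enumerate}[label=\roman*)]
\item Let $V$ be invariant under the rotations about the $x_3$-axis. If {\rm(L)} holds and $V(x)=o((\log|x|)^{-1/2})$, then \eqref{SP} has infinitely many non-radial positive solutions.
\item Let $1<p<2$, $0<\beta<\frac{2-p}{3-p}$ and $V(x)=A(\log(e+|x|^2))^{-\beta}$. If $A$ is large, then \eqref{SP} has no positive solution.
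\end{enumerate}
\end{thm}

Part i) contains the main theorem of \cite{DPV}. Since $\frac{2-p}{3-p}\to\frac12$ as $p\to1$, no exponent smaller than $\frac12$ works in i) for all $p$. Our results leave open one situation under (V): $V$ has no symmetry, $\theta\le1$, the remainder cannot be differentiated, and either $m<\frac12$, or $p<3$ and the coupling lies in an exceptional null set.

The proof of Theorem \ref{T2} follows the outline of \cite{dPWY,HLWW}: a reduction in all the $3k$ coordinates of the bumps, and then an analysis near the $SO(3)$-orbit of a regular polygon. For small $m$ the bound for the error in the force on a single bump is too large for that scheme. We show instead that the errors cancel along every arc of the polygon, and we replace the second contraction argument by Wa\.zewski's principle \cite{Co}.

Theorem \ref{T3} comes from a linking that gives min-max levels slightly above $kI_0(U)$. Weighted sums of many bumps and mod 2 topology go back to Bahri, Coron and Lions \cite{BaCo,BL}. The cycle of configurations that we use is the one behind the Borsuk-Ulam theorem in Gromov's waist inequality \cite{Gr,Me}. Theorem \ref{T4} ii) uses the merging of balls familiar from \cite{Je,Sa}. Non-existence for large constant $V$ is due to Ruiz \cite{Ru}.

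\section{Notation and preliminaries}

We use the following notation.
\begin{itemize}
\item $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and norm of $H^1(\R^3)$, and $|\cdot|_q$ is the $L^q$ norm. We identify $I'(u)$ with $-\Delta u+u+V\phi_uu-u_+^p$, and $\|I'(u)\|$ is its dual norm. We put $c_\infty=I_0(U)$.
\item $c,C,\sigma$ are positive constants that may change from line to line. They do not depend on $k$.
\item For a configuration $\PP=(P_1,\dots,P_k)$ we put
\[
\ell=\min_{i\ne j}|P_i-P_j|,\quad R=\min_i|P_i|,\quad d(x)=\min_i|x-P_i|,\quad \Omega_i=\{x:|x-P_i|=d(x)\}.
\]
We always assume $\ell\ge1$. Indices are taken mod $k$, and $|i-j|$ is the cyclic distance.
\item $U_i=U_{P_i}$, $z=z_\PP=\sum_iU_i$ and $Z_i=pU_i^{p-1}\nabla U_i$. The space $\U=\U_\PP$ is spanned by the $U_i$, and $T=T_\PP$ by their first derivatives. Thus $v\in T^\perp$ means $\int Z_iv=0$ for all $i$.
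\item $\eta=\frac13\min\{p-1,1\}$, $\ \omega=\sum_ie^{-\eta|x-P_i|}$, $\ \|v\|_*=|v/\omega|_\infty$ and $\bar V=\sup_{|x|\ge R/2}V+e^{-\eta R/4}$.
\end{itemize}

We recall some known facts (see \cite{Kw,AM} and \cite[Lemma 3.1]{dPWY}). The function $U$ satisfies $U'(r)<0$ for $r>0$, $U(r)\sim Ce^{-r}/r$ and $|\nabla^jU|\le C_jU$. Every bounded solution of $-\Delta v+v=pU^{p-1}v$ is a combination of the $\partial_jU$, and
\begin{equation}\label{nd}
I_0''(U)[v,v]\ge c\|v\|^2-C\big(|(v,U)|^2+|(v,\nabla U)|^2\big).
\end{equation}
The function $\Psi(|y|)=\int U^pU_y$ is strictly decreasing. By dominated convergence, $\Psi\sim-\Psi'\sim\Psi''\sim Ce^{-t}/t$ as $t\to\infty$, and $|\Psi'''|\le C\Psi$. We write
\[
S=\sum_{i\ne j}\Psi(|P_i-P_j|).
\]
Finally, the level of any Palais-Smale sequence of $I_0$ is an integer multiple of $c_\infty$. This follows from the splitting lemma \cite{BC,BL} and the uniqueness of $U$.

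\begin{lem}\label{LD}
\begin{enumerate}[label=\roman*)]
\item $D(u)\le C\|u\|^4$ and $0\le D''(u)[v,v]\le12\int V\phi_uv^2$. In particular, $D^{1/4}$ is a continuous seminorm.
\item If $V\to0$ at infinity and $I$ has a bounded Palais-Smale sequence at level $\mu$, then $I$ has a critical point $u$ with $\mu-I(u)\in c_\infty\mathbb Z$.
\end{enumerate}
\end{lem}

\begin{proof}
i) The first bound is the Hardy-Littlewood-Sobolev inequality. Next,
\[
D''(u)[v,v]=4\int V\phi_uv^2+8\int Vuv\;G*(Vuv).
\]
The last integral is non-negative, and it is at most $\int V\phi_uv^2$ by the Cauchy-Schwarz inequality. So $D$ is convex; it is also even and homogeneous of degree 4.

ii) Let $u_n\rightharpoonup u$. Then $Vu_n^2\to Vu^2$ in $L^{6/5}$ and $Vu_n\to Vu$ in $L^{12/5}$. Hence $D(u_n)\to D(u)$, $D'(u_n)\to D'(u)$ and $I'(u)=0$. By the Brezis-Lieb lemma, $u_n-u$ is a Palais-Smale sequence of $I_0$ at level $\mu-I(u)$.
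\end{proof}

Counting points in spherical shells gives, for $\gamma>0$ and $t\ge0$,
\begin{equation}\label{pack}
\sum_{j:\,|x-P_j|\ge t}e^{-\gamma|x-P_j|}\le C_\gamma(1+t)^2e^{-\gamma t}.
\end{equation}
In particular $z\le C\omega\le C$ and $|\omega|_2^2\le Ck$.

\begin{lem}\label{Lz}
\begin{enumerate}[label=\roman*)]
\item $\|I_0'(z)\|_*\le Ce^{-(1+\eta)\ell/2}$ and $I_0(z)\ge kc_\infty-Cke^{-\ell/2}$.
\item There is $\delta_0>0$ such that, if $|\alpha_i-1|\le\delta_0$ for all $i$, then
\[
I_0\Big(\sum\alpha_iU_i\Big)\le kc_\infty-c\sum(\alpha_i-1)^2-cS.
\]
\item If $\ell$ is large, then $I_0''(z)[v,v]\ge c\|v\|^2$ on $(\U+T)^\perp$. Moreover, the operator defined by $I_0''(z)$ on $T^\perp$ has an inverse of norm at most $C$.
\item $Vz\le C\bar V\omega$ and
\[
\phi_\omega\le C\bar V\sum_i\frac1{1+|x-P_i|},\qquad D(z)\le C\bar V^2\sum_{i,j}\frac1{1+|P_i-P_j|}.
\]
\end{enumerate}
\end{lem}

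\begin{proof}
i) Let $\mathcal E=z^p-\sum U_i^p=-I_0'(z)$. On $\Omega_i$ put $t=\max\{d,\ell-d\}$. By \eqref{pack},
\[
0\le\mathcal E\le pz^{p-1}(z-U_i)\le C(1+t)^4e^{-3\eta d-t}\le C\omega\,(1+t)^4e^{-2\eta d-t}.
\]
Since $d+t\ge\ell$ and $t\ge\ell/2$, we have $2\eta d+t\ge(1+\eta)\ell/2+\eta t$. This gives the first bound. The second follows from $I_0(z)=kc_\infty+(\frac12-\frac1{p+1})S-\frac1{p+1}\int\mathcal Ez$.

ii) For $u=\sum\alpha_iU_i$, convexity gives
\[
u^{p+1}=\sum_i\alpha_iU_iu^p\ge\sum_i(\alpha_iU_i)^{p+1}+p\sum_{i\ne j}\alpha_i^p\alpha_jU_i^pU_j .
\]
Hence $I_0(u)\le\sum I_0(\alpha_iU)+\sum_{i\ne j}(\frac12\alpha_i\alpha_j-\frac p{p+1}\alpha_i^p\alpha_j)\Psi(|P_i-P_j|)$. Now $\frac p{p+1}>\frac12$, and $\alpha=1$ is a non-degenerate maximum of $I_0(\alpha U)$.

iii) Here $o(1)$ refers to $\ell\to\infty$ and is uniform in $k$. Choose $\chi_0^2+\dots+\chi_k^2=1$ with $|\nabla\chi_i|\le C/\ell$, such that for $i\ge1$ the function $\chi_i$ equals 1 on $B_{\ell/4}(P_i)$ and vanishes outside $B_{\ell/2}(P_i)$. Then $z^{p-1}=\sum_{i\ge1}\chi_i^2U_i^{p-1}+o(1)$ uniformly, so
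\[
I_0''(z)[v,v]=\|\chi_0v\|^2+\sum_{i\ge1}I_0''(U_i)[\chi_iv,\chi_iv]+o(1)\|v\|^2 .
\]
If $v\perp\U+T$, then $(\chi_iv,U_i)=\int(\chi_i-1)vU_i^p$ and $(\chi_iv,\nabla U_i)=\int(\chi_i-1)vZ_i$. The squares of these quantities sum to at most $o(1)\sum_i\int U_i^pv^2=o(1)\|v\|^2$. So \eqref{nd} gives the first claim.

In the Gram matrix of the functions $U_i,\partial_jU_i$, the off-diagonal entries of each row have absolute sum $o(1)$. In the same way $I_0''(z)[v,v]=(1-p+o(1))\|v\|^2$ on $\U$. Therefore $I_0''(z)\le-c$ on the projection of $\U$ onto $T^\perp$, which is the orthogonal complement of $(\U+T)^\perp$ in $T^\perp$. A bounded symmetric form that is $\ge c$ on a closed subspace and $\le-c$ on its orthogonal complement has an inverse of norm at most $1/c$.

iv) If $|x|\le R/2$, then $d(x)\ge R/2$. Hence $Vz\le C\bar V\omega$ and $V\omega^2\le C\bar V\omega$ everywhere. Now convolve with $G$.
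\end{proof}

We also need a local Pohozaev identity, which expresses the balance of forces on $\Omega_i$. Set
\[
\mathbb T(u)=\Big(\tfrac12|\nabla u|^2+\tfrac12u^2-\tfrac1{p+1}u_+^{p+1}\Big)\mathrm{Id}-\nabla u\otimes\nabla u .
\]

\begin{lem}\label{bal}
Let $V=V_1+V_2$, where $V_1\in C^1(\R^3)$ is bounded together with its gradient. Let $u\in C^1\cap H^2$, with $u$ and $\nabla u$ decaying exponentially. Then
\[
\int_{\Omega_i}I'(u)\nabla u=\sum_{j\ne i}(t_{ij}+f_{ij})+f_i ,
\]
where, $\nu$ being the outer normal of $\Omega_i$,
\begin{gather*}
t_{ij}=\int_{\Omega_i\cap\Omega_j}\big(\mathbb T(u)+\tfrac12V_1\phi_uu^2\big)\nu,\qquad
f_i=\frac12\int_{\Omega_i}\big(V_2\nabla(\phi_uu^2)-\phi_uu^2\nabla V_1\big),\\
f_{ij}=\frac1{8\pi}\int_{\Omega_i}\int_{\Omega_j}(Vu^2)(x)(Vu^2)(y)\frac{x-y}{|x-y|^3}\,dy\,dx .
\end{gather*}
Moreover $t_{ij}=-t_{ji}$ and $f_{ij}=-f_{ji}$.
\end{lem}

\begin{proof}
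We have $I'(u)\nabla u=\operatorname{div}\mathbb T(u)+\frac12V\nabla(\phi_uu^2)-\frac12Vu^2\nabla\phi_u$. Integrate over the polyhedron $\Omega_i$ and note that $f_{ii}=0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{The auxiliary equation}

This subsection does not use (V). Let $k\ge3$ and put
\[
\eps=e^{-(1+\eta)\ell/2}+\bar V^2\log k .
\]
Let $\mathcal O$ be the interior of the set of configurations such that $|P_i-P_j|\ge|i-j|$ for all $i,j$ and $\eps+\bar Vk/R\le\eps_0$. Here $\eps_0>0$ is small and independent of $k$.

\begin{prop}\label{red}
There are $C^1$ maps $\PP\mapsto w\in T^\perp$ and $\PP\mapsto c_i\in\R^3$ on $\mathcal O$ such that
\[
I'(z+w)=\sum_ic_i\cdot Z_i,\qquad \|w\|_*+\|\nabla w\|_*+\max_i|c_i|\le C\eps .
\]
The function $F(\PP)=I(z+w)$ is $C^2$ and satisfies
\begin{gather}
|F(\PP)-I(z)|\le Cke^{-(1+\eta)\ell}+\tfrac18D(z),\label{FI}\\
\nabla_{P_i}F=-\sum_j\int(c_j\cdot Z_j)(\nabla U_i+\delta_{ij}\nabla w).\label{gradF}
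\end{gather}
If $\nabla F(\PP)=0$, then $z+w$ is a positive solution of \eqref{SP}.
\end{prop}

We start from the linear problem, treated as in \cite{AW,dPWY}. Let $\mathcal L=-\Delta+1-pz^{p-1}$.

\begin{lem}\label{lin}
If $\ell$ is large and $\|\psi\|_*<\infty$, there are unique $v\in T^\perp$ and $c_i\in\R^3$ with $\mathcal Lv=\psi+\sum c_i\cdot Z_i$. They satisfy $\|v\|_*+\|\nabla v\|_*+\max|c_i|\le C\|\psi\|_*$.
\end{lem}

\begin{proof}
Existence and uniqueness follow from Lemma \ref{Lz} iii). Fix $d_0$ such that $pz^{p-1}\le\frac12$ where $d\ge d_0$. There $\mathcal L\omega\ge\omega/4$, so the maximum principle gives
\[
\|v\|_*\le C\Big(\|\psi\|_*+\max|c_i|+\sup_{d\le d_0}|v|\Big).
\]
Testing the equation with $\nabla U_i$ gives $\max|c_i|\le C\|\psi\|_*+o(1)\|v\|_*$ as $\ell\to\infty$.

Suppose that $\ell\to\infty$, $\|v\|_*=1$ and $\|\psi\|_*\to0$ along a sequence. Then suitable translates $v(\cdot+P_i)$ converge locally to a bounded non-zero solution of $-\Delta v+v=pU^{p-1}v$ with $\int vU^{p-1}\nabla U=0$. This is impossible. The bound for $\nabla v$ follows from interior estimates.
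\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
A ball of radius $t$ contains at most $4t+1$ of the $P_i$, so $\sum_i(1+|x-P_i|)^{-1}\le C\log k$. For $|x|\le R/2$ this sum is at most $2k/R$. Lemma \ref{Lz} therefore gives
\[
\|I'(z)\|_*\le C\eps,\qquad |V\phi_\omega|_\infty\le C\eps_0 .
\]
We must solve $\mathcal Lw=-I'(z)+\mathcal N(w)+\sum c_i\cdot Z_i$, where
\[
\mathcal N(w)=(z+w)_+^p-z^p-pz^{p-1}w-V\phi_{z+w}(z+w)+V\phi_zz .
\]
On the ball $\|w\|_*\le t\le1$, the map $\mathcal N$ has Lipschitz constant at most $C(t^{3\eta}+\eps_0)$. By Lemma \ref{lin} and the contraction principle there is a unique solution in a fixed small ball, and it obeys the stated bound. It is $C^1$ in $\PP$ by the implicit function theorem, since the norms $\|\cdot\|_*$ of nearby configurations are equivalent.

By Lemma \ref{LD} i), $\|I''(z+tw)-I_0''(z)\|\le C\eps_0^{3\eta}$ for $0\le t\le1$. Hence Lemma \ref{Lz} iii) gives $\|w\|\le C\|I'(z)\|$, and
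\[
|F-I(z)|\le C\|I'(z)\|^2\le Cke^{-(1+\eta)\ell}+C|V\phi_z|_\infty D(z).
\]
This proves \eqref{FI}.

Differentiating $\int Z_jw=0$ we get $\int Z_j\otimes\nabla_{P_i}w=-\delta_{ij}\int Z_j\otimes\nabla w$, and \eqref{gradF} follows. The right-hand side of \eqref{gradF} is $C^1$ in $\PP$. It is also a strictly diagonally dominant linear expression in $(c_j)$, so $\nabla F=0$ forces $c_j=0$ for all $j$.
\end{proof}

\subsection{The reduced functional}

Assume now the hypotheses of Theorem \ref{T1}, and let $k$ be large. In the Appendix we compare $F$ with
\begin{equation}\label{E}
E(\PP)=-\sum_i\Psi(|P_{i+1}-P_i|)+B_1\sum_i|P_i|^{-2m}+B_2\sum_{i\ne j}\frac{|P_i|^{-m}|P_j|^{-m}}{|P_i-P_j|},
\end{equation}
where $B_1=\frac{a^2}4\int U^2\,G*U^2$ and $B_2=\frac{a^2}{16\pi}|U|_2^4$.

We first choose coordinates near a regular polygon. Let $h=2\pi/k$, $\mathbf e=(e_j)$ and $d_s=|e_s-e_0|$ for $1\le s\le k/2$, so that $\frac2\pi sd_1\le d_s\le sd_1$. Brackets $\av\cdot$ denote the average over $j$. For $\xi\in X=(\R^3)^k$ put
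\[
(\delta_s\xi)_j=\frac{\xi_{j+s}-\xi_j}{d_s},\qquad \zeta=\delta_1\xi+\av\xi .
\]
We use $\zeta$ as the coordinate, with the norms $\|\zeta\|_2=\av{|\zeta|^2}^{1/2}$ and $\|\zeta\|_\infty=\max|\zeta_j|$. Gradients and orthogonality refer to $\|\zeta\|_2$. One checks that
\begin{equation}\label{inv}
\xi_j=\sum_{n=0}^{k-1}\Big(\frac1k+d_1\frac{2n+1-k}{2k}\Big)\zeta_{j+n},\qquad
(\delta_s\xi)_j=\frac{d_1}{d_s}\sum_{n=0}^{s-1}(\zeta_{j+n}-\av\zeta).
\end{equation}
So, for $0\le n<k$, the coefficient of $\zeta_{j+n}$ in each of $\xi_j$, $\xi_{j+s}$, $(\delta_s\xi)_j$ is
\begin{equation}\label{coef}
O\big(k^{-1}+s^{-1}\mathbf 1_{\{n<s\}}\big).
\end{equation}
In particular, these linear maps and their adjoints are uniformly bounded in both norms.

With $y=\mathbf e+\xi$ and $L=rd_1$, define $\G(\zeta)=k^{-1}r^{2m}E(ry)$. Explicitly,
\begin{equation}\label{G}
\G=-r^{2m}\av{\Psi(L|\delta_1y|)}+B_1\av{|y|^{-2m}}+\sum_{1\le s\le k/2}b_s\big\langle|y_j|^{-m}|y_{j+s}|^{-m}|(\delta_sy)_j|^{-1}\big\rangle .
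\end{equation}
Here $b_s=2B_2/(rd_s)$, halved if $s=k/2$, and $b:=\sum b_s=2B_2(\log k+O(1))/L$.

By the symmetries of the polygon, $\nabla\G(0)=0$ as soon as the derivative along dilations vanishes, that is,
\begin{equation}\label{tau}
\tau:=-r^{2m}L\Psi'(L)=2mB_1+(2m+1)b .
\end{equation}
If $L=t\log k$ with $t>0$ fixed, then $\tau=k^{2m-t+o(1)}$, while the right-hand side tends to a positive limit. Hence \eqref{tau} has a solution $r=r_k$ with $L=(2m+o(1))\log k$. We fix it and set
\[
\F(g,\zeta)=k^{-1}r^{2m}F\big(rg(\mathbf e+\xi)\big),\qquad g\in SO(3),\quad\|\zeta\|_\infty\le1/\log k .
\]
These configurations satisfy
\begin{equation}\label{geo}
|P_i|=(1+o(1))r,\quad |P_{i+1}-P_i|=L+O(1),\quad |P_i-P_j|\ge\max\{1.9L,\tfrac12L|i-j|\}\ \hbox{ if }|i-j|\ge2,
\end{equation}
so they belong to $\mathcal O$. Let $\A$ be the symmetric operator representing $\G''(0)$.

\begin{lem}\label{grad}
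$\|\nabla_\zeta\F-\A\zeta\|_\infty\le C\big(k^{-\sigma}+\|\zeta\|_\infty^2\log^2k\big)$.
\end{lem}

\begin{proof}
By Proposition \ref{PA}, the sum of $\partial(\F-\G)/\partial\xi_j$ over any set of consecutive indices is $O(k^{-\sigma})$. The $i$-th component of $\nabla_\zeta$ is $k\,\partial/\partial\zeta_i$. By \eqref{inv} it is a combination of the $\partial/\partial\xi_{i-n}$ whose coefficients are bounded and monotone in $n$. Summation by parts gives $\|\nabla_\zeta(\F-\G)\|_\infty\le Ck^{-\sigma}$.

The third derivatives of $v\mapsto r^{2m}\Psi(L|v|)$ are $O(L^2)$ for $|v|=1+O(1/L)$. Those of the other functions averaged in \eqref{G} are bounded, and so is $b$. By \eqref{coef}, $\|\nabla\G(\zeta)-\A\zeta\|_\infty\le CL^2\|\zeta\|_\infty^2$.
\end{proof}

Let $\mathcal R\subset X$ be the three-dimensional space of infinitesimal rotations of $\mathbf e$.

\begin{lem}\label{gap}
The kernel of $\A$ is $\mathcal R$, and all the other eigenvalues have modulus at least $c$.
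\end{lem}

\begin{proof}
Rotation invariance gives $\A\mathcal R=0$. The constant sequence $\mathbf v=(0,0,1)$ spans the elements of $X$ that are invariant under the cyclic symmetry and odd under the reflection in $x_3$. So $\mathbf v$ is an eigenvector, and by \eqref{G} its eigenvalue is $-2m(B_1+b)$.

Call $\delta_1\mathbf e\cdot\delta_1\xi\in\R^k$ the strain of $\xi$. Decompose orthogonally
\[
X=\mathcal R\oplus\R\mathbf v\oplus X_0\oplus X_1,
\]
where the first three summands form the space of zero strain. It suffices to show that $\G''(0)\le-c$ on $X_1$ and $\G''(0)\ge c$ on $X_0$.

The Hessian of the first term of \eqref{G} is
\[
\tau\av{|\delta_1\xi|^2}-\Lambda\av{(\delta_1\mathbf e\cdot\delta_1\xi)^2},\qquad\Lambda=\tau+r^{2m}L^2\Psi''(L)\sim\tau L .
\]
The Hessians of the other terms are uniformly bounded. Let $e_j^\perp$ be the unit tangent of the circle at $e_j$. The displacement $\xi_j=\alpha e_j+\beta_je_j^\perp$, with $\av\beta=0$, has strain $\alpha+\cos(h/2)\delta_1\beta$. Hence the strain map has a uniformly bounded right inverse, and $\av{(\delta_1\mathbf e\cdot\delta_1\xi)^2}\ge c\|\zeta\|_2^2$ on $X_1$. Since $\Lambda\to\infty$, this settles $X_1$.

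Now let $\zeta\in X_0$ and $\|\zeta\|_2=1$. The $b_s$ with $s>k/\log k$ have sum $o(1)$. For $s\le k/\log k$, formula \eqref{inv} and the vanishing of the strain give, uniformly,
\[
\av{|\xi_{j+s}-\xi_j|^2}=o(1),\qquad\av{(\delta_s\mathbf e\cdot\delta_s\xi)^2}=o(1),\qquad\av{|\delta_s\xi|^2}\le\av{|\delta_1\xi|^2}+o(1).
\]
The first and second variations of $|\delta_sy|^{-1}$ are $-\delta_s\mathbf e\cdot\delta_s\xi$ and $3(\delta_s\mathbf e\cdot\delta_s\xi)^2-|\delta_s\xi|^2$. The second variation of $|y|^{-2m}$ is $2m((2m+2)(\mathbf e\cdot\xi)^2-|\xi|^2)$. Since $\tau-b=2m(B_1+b)$, we obtain
\[
\G''(0)[\zeta,\zeta]\ge2m(B_1+b)\,q-o(1),\qquad q=\big\langle|\delta_1\xi|^2-|\xi|^2+(2m+2)(\mathbf e\cdot\xi)^2\big\rangle .
\]
Write the horizontal part of $\xi_j$, as a complex number, in the form $\sum\hat\xi_ne^{injh}$, and the vertical part as $\sum\hat v_ne^{injh}$, with $-k/2<n\le k/2$. Put $\lambda_n=\sin(nh/2)/\sin(h/2)$. The strain is $\operatorname{Re}\sum\lambda_n\hat\xi_ne^{i(n-1)(j+1/2)h}$, and its vanishing implies
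\[
\operatorname{Re}\hat\xi_1=0,\qquad\hat\xi_2=0,\qquad|\hat\xi_{-1}|=\lambda_3|\hat\xi_3| .
\]
Orthogonality to $\mathcal R$ and $\mathbf v$ gives $\operatorname{Im}\hat\xi_1=\hat v_0=\hat v_{\pm1}=0$. As $\hat\xi_2=0$, we have $\av{(\mathbf e\cdot\xi)^2}\ge\frac12|\hat\xi_0|^2$. Therefore
\[
q\ge m|\hat\xi_0|^2+\sum_{|n|\ge2}(\lambda_n^2-1)(|\hat\xi_n|^2+|\hat v_n|^2)\ge c\|\zeta\|_2^2 .\qedhere
\]
\end{proof}

The next lemma transfers this information to the maximum norm.

\begin{lem}\label{calc}
If $\varphi:\R\to\R$ is bounded and Lipschitz, then $\|\varphi(\A)\zeta\|_\infty\le C_\varphi\|\zeta\|_\infty\log^2k$.
\end{lem}

\begin{proof}
By \eqref{coef} and \eqref{G}, the $3\times3$ blocks of $\A$ satisfy $|\A_{ij}|\le C\log k/(1+|i-j|)$. By the cyclic symmetry, the Hilbert-Schmidt norm $\alpha_s$ of the block $\varphi(\A)_{j+s,j}$ does not depend on $j$.

Let $M_n$ be multiplication by $e^{injh}$. Computing in an eigenbasis of $\A$ gives the standard inequality $\|[\varphi(\A),M_n]\|_{HS}\le\operatorname{Lip}(\varphi)\|[\A,M_n]\|_{HS}$. Hence
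\[
\sum_s|e^{insh}-1|^2\alpha_s^2\le C_\varphi\log^2k\sum_s\frac{|e^{insh}-1|^2}{(1+|s|)^2}\le C_\varphi\frac nk\log^2k .
\]
Given $1\le t\le k/2$, take $n=\lceil k/(8t)\rceil$. Then $\frac18\le n|s|/k\le\frac12$ for $t\le|s|\le\min\{2t,k/2\}$. Over this range $\sum\alpha_s^2\le C_\varphi t^{-1}\log^2k$, and so $\sum\alpha_s\le C_\varphi\log k$. Sum over dyadic $t$ and use $\alpha_0\le C\sup|\varphi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\zeta_\pm$ be the components of $\zeta$ in the positive and negative spectral subspaces of $\A$, and let $|\A|^{-1}$ vanish on $\mathcal R$. By Lemma \ref{gap}, Lemma \ref{calc} applies to the maps $\zeta\mapsto|\A|^{-1}\zeta_\pm$, with constants independent of $k$. On $SO(3)\times\mathcal R^\perp$ consider the flow
\[
\dot g=-\nabla_g\F,\qquad\dot\zeta=-|\A|^{-1}\nabla_\zeta\F .
\]
Put $\varrho=k^{-\sigma/2}$, with $\sigma$ from Lemma \ref{grad}, and $\mathcal B=\{(g,\zeta):\|\zeta_+\|_\infty\le\varrho,\ \|\zeta_-\|_\infty\le\varrho\}$. Near $\mathcal B$,
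\[
\|\dot\zeta_\pm\pm\zeta_\pm\|_\infty\le Ck^{-\sigma}\log^4k\le\varrho/2 .
\]
Thus $\|\zeta_+\|_\infty$ strictly decreases when it equals $\varrho$, and $\|\zeta_-\|_\infty$ strictly increases when it equals $\varrho$.

Suppose that all the orbits starting in $\mathcal B$ with $g=\mathrm{Id}$ and $\zeta_+=0$ leave $\mathcal B$. Then the exit time is continuous, and the value of $\zeta_-$ at that time retracts the ball $\{\|\zeta_-\|_\infty\le\varrho\}$ onto its boundary. This is impossible, so some forward orbit stays in the compact set $\mathcal B$. Since the flow is a gradient flow, this orbit accumulates at a critical point of $\F$ on $SO(3)\times\mathcal R^\perp$.

The map $(g,\zeta)\mapsto rg(\mathbf e+\xi)$ is a local diffeomorphism at that point, because the infinitesimal rotations of $\mathbf e+\xi$ form a space close to $\mathcal R$. Hence $\nabla F=0$ there, and Proposition \ref{red} gives $u_k$.

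Finally, $u_k(P_1)\to U(0)$, while $u_k\to0$ on the axis of the polygon. So $u_k$ is not radial. Since $|u_k|_2\to\infty$, Theorem \ref{T1} follows as well.
\end{proof}

\section{Proof of Theorem \ref{T3}}

For $\lambda\in[1,2]$ let $I_\lambda=I_0+\frac\lambda4D$. This is the functional associated with $\sqrt\lambda\,V$. We shall find min-max levels in $(kc_\infty,kc_\infty+C/\log k]$ whenever $k$ is a large power of 2.

\subsection{The linking sets}

We first fix constants independent of $k$. Define $\Theta:\R\times\R^3\to\R\times\R^3$ by
\[
\Theta(\alpha,y)=\big((\alpha U_y-U,U),\,(\alpha U_y-U,\nabla U)\big).
\]
The matrix $\Theta'(1,0)$ is diagonal and invertible. Fix $0<\delta\le\delta_0$ such that $|\Theta'(1,0)^{-1}\Theta'-\mathrm{Id}|\le\frac14$ for $|\alpha-1|,|y|\le\delta$. Then fix $\rho$ small and $\ell_1$ large, so that the following hold for all configurations $\PP,\QQ$ with $\ell\ge\ell_1$.
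\begin{enumerate}[label=(\alph*)]
\item If $|\alpha_i-1|\le\delta$ and $\|\sum\alpha_iU_{P_i}-z_\QQ\|\le\rho$, then each ball $B_\delta(Q_j)$ contains one of the $P_i$.
\item If $v\perp\U_\QQ+T_\QQ$ and $\|v\|\le\rho$, then
\[
I_\lambda(z_\QQ+v)\ge kc_\infty-Cke^{-\ell(\QQ)/2}+c_1\|v\|^2+c_1\inf_{B_1(Q_1)}V^2 .
\]
\end{enumerate}
To see (a), let $P_i$ be nearest to $Q_j$. On $B_1(Q_j)$ the difference equals $\alpha_iU_{P_i}-U_{Q_j}+o(1)$ as $\ell_1\to\infty$. The $L^2(B_1(Q_j))$ norm of $\alpha_iU_{P_i}-U_{Q_j}$ is bounded below for $|P_i-Q_j|\ge\delta$, because $\nabla U$ vanishes only at the origin.

To see (b), use Taylor's formula for $I_0$, Lemma \ref{Lz} i) and iii), and $\|I_0''(z+v)-I_0''(z)\|\le C(\|v\|^{p-1}+\|v\|)$. The last term comes from $D$, since $\int_{B_1(Q_1)}(z_\QQ+v)^2\ge c$.

From now on $k=2^n$ and configurations are \emph{unordered}. A \emph{circle} means a set $\{x_1^2+x_2^2=s^2,\ x_3=t\}$ with $s>0$. The configurations contained in some circle form a manifold $\mathcal M$ of dimension $k+2$.

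To each of the $k-1$ words $\mathsf w$ in the letters $\pm1$ of length less than $n$, attach a vector $\nu_{\mathsf w}\in S^2$. For $\epsilon\in\{\pm1\}^n$ and a large $R_1$, put
\[
y_\epsilon=\sum_{l=1}^n4^{-l}\epsilon_l\,\nu_{\epsilon_1\dots\epsilon_{l-1}},\qquad
Q_\epsilon=R_1\big((1+y_\epsilon^1)\cos y_\epsilon^3,\ (1+y_\epsilon^1)\sin y_\epsilon^3,\ y_\epsilon^2\big),
\]
where superscripts denote components. Let $\Gamma$ be the set of all the configurations $\{Q_\epsilon\}$ obtained in this way.

\begin{lem}\label{Gam}
$\Gamma$ is a compact manifold without boundary, of dimension $2k-2$. It meets $\mathcal M$ at exactly one point, and the intersection is transversal.
\end{lem}

\begin{proof}
We have $|y_\epsilon|<\frac13$, so $y_\epsilon\mapsto Q_\epsilon$ is a change of coordinates. If $\epsilon$ and $\epsilon'$ first differ in place $l$, then $\frac43\le4^l|y_\epsilon-y_{\epsilon'}|\le\frac83$. These ranges are disjoint for different $l$. So the points are distinct, and their set determines the labels up to an automorphism of the binary tree. Moreover, each $\nu_{\mathsf w}$ is a fixed multiple of the difference between the averages of $y_\epsilon$ over the two branches issuing from $\mathsf w$. Thus $\Gamma$ is an embedded quotient of $(S^2)^{k-1}$ by a free action of a finite group.

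The same formula for $\nu_{\mathsf w}$ shows that the linear map
\[
(\nu^1_{\mathsf w},\nu^2_{\mathsf w})_{\mathsf w}\longmapsto(y^1_\epsilon,y^2_\epsilon)_\epsilon\in(\R^2)^k/\hbox{diagonal}
\]
is injective, hence an isomorphism. The manifold $\mathcal M$ is defined by the vanishing of the right-hand side. So the intersection is transversal, and it occurs exactly when all $\nu_{\mathsf w}=(0,0,\pm1)$. All these choices give the same unordered configuration.
\end{proof}

Define
\[
\Xi=\{z_\QQ+v:\ \QQ\in\Gamma,\ v\perp\U_\QQ+T_\QQ,\ \|v\|\le\rho\},
\]
and let $\partial\Xi$ be the part with $\|v\|=\rho$. On $\Gamma$ we have $\ell\ge ck^{-2}R_1$ and $\frac23R_1\le|Q_\epsilon|\le2R_1$. By (b) and (L), if $R_1=R_1(k)$ is large, then $S<\Psi(\ell_1)$ on $\Gamma$ and there is $\beta_k>0$ with
\begin{equation}\label{low}
I_\lambda\ge kc_\infty+2\beta_k\ \hbox{ on }\Xi,\qquad I_\lambda\ge kc_\infty+c_1\rho^2\ \hbox{ on }\partial\Xi .
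\end{equation}

The unordered families $\{(P_i,\alpha_i)\}$ with $\PP\in\mathcal M$ and $\alpha_i\in\R$ form a manifold of dimension $2k+2$. For $R_2>2R_1$, let $\Sigma$ be its compact subset defined by
\[
S\le\Psi(\ell_1),\qquad\max|\alpha_i-1|\le\delta,\qquad|P_1|=\dots=|P_k|\le R_2 .
\]
Let $\partial\Sigma$ be the part where one of these three inequalities is an equality. Note that $\ell\ge\ell_1$ on $\Sigma$. Define $\gamma_0:\Sigma\to H^1$ by $\gamma_0=\sum\alpha_iU_{P_i}$.

\begin{lem}\label{up}
$I_\lambda\circ\gamma_0\le kc_\infty+C/\log k$ on $\Sigma$. If $k$ is large, and then $R_2$ is large, $I_\lambda\circ\gamma_0\le kc_\infty+\beta_k$ on $\partial\Sigma$.
\end{lem}

\begin{proof}
Let $s$ be the radius of the circle. At least $k/2$ of the arcs between consecutive points have length at most $4\pi s/k$. So $\frac k2\Psi(4\pi s/k)\le S\le C$. This gives $R\ge s\ge ck\log k$, and hence $\bar V^2\le C/(k\log k)$.

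At most $C/\Psi(\frac12\log k)\le C\sqrt k\log k$ points have a neighbour within distance $\frac12\log k$. Each of them contributes $O(\log k)$ to $\sum_{i,j}(1+|P_i-P_j|)^{-1}$. The remaining points are $\frac12\log k$ apart on a circle, so their pairs contribute $O(k)$ in total. By Lemma \ref{Lz} iv), $D(\gamma_0)\le CD(z)\le C/\log k$.

Lemma \ref{Lz} ii) now gives the first claim. It also gives the second on the first two parts of $\partial\Sigma$. On the third part, $D(z)\le Ck^2\bar V^2\to0$ as $R_2\to\infty$.
\end{proof}

\subsection{The min-max levels}

By \eqref{low} and Lemma \ref{up}, for large $k$ the set $\gamma_0(\Sigma)$ misses $\partial\Xi$, and $\gamma_0(\partial\Sigma)$ misses $\Xi$. Let $\mathcal H$ be the set of the final maps $\gamma_1$ of the homotopies $\gamma_t:\Sigma\to H^1\setminus\partial\Xi$ that start at $\gamma_0$ and do not depend on $t$ on $\partial\Sigma$.

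\begin{lem}\label{link}
If $R_1$ was chosen large enough, then $\gamma_1(\Sigma)\cap\Xi\ne\emptyset$ for every $\gamma_1\in\mathcal H$.
\end{lem}

\begin{proof}
Consider the relatively open set
\[
\{(t,\varsigma,\QQ)\in[0,1]\times(\Sigma\setminus\partial\Sigma)\times\Gamma:\ \|\gamma_t(\varsigma)-z_\QQ\|<\rho\}.
\]
Its $t$-slices are manifolds of dimension $4k$. On it, the orthogonal projection of $\gamma_t(\varsigma)-z_\QQ$ onto $\U_\QQ+T_\QQ$ is a continuous section of a vector bundle of rank $4k$. The zero set is compact, because $\gamma_t(\Sigma)$ misses $\partial\Xi$ and $\gamma_t(\partial\Sigma)$ misses $\Xi$. So the mod 2 intersection number with the zero section is the same for $t=0$ and $t=1$. It is enough to show that for $t=0$ there is exactly one zero, and that it is non-degenerate.

By (a) we may label the points so that $|P_j-Q_j|<\delta$. The equations are then
\[
(\gamma_0-z_\QQ,U_{Q_j})=0,\qquad(\gamma_0-z_\QQ,\nabla U_{Q_j})=0,\qquad j=1,\dots,k .
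\]
Regard the left-hand sides as a map of $(\alpha,\PP)$ on the convex set $\{|\alpha_j-1|\le\delta,\ |P_j-Q_j|\le\delta\}$. As $R_1\to\infty$, this map approaches $(\Theta(\alpha_j,P_j-Q_j))_j$ in $C^1$, uniformly in $\QQ$. By the choice of $\delta$, for large $R_1$ it is injective and has invertible differential. Its only zero is therefore $\alpha_j=1$, $\PP=\QQ$.

Thus the zeros of the section correspond to the points of $\mathcal M\cap\Gamma$. At such a zero, the differential of the section is an invertible map applied to $(\dot\alpha,\dot\PP-\dot\QQ)$. Lemma \ref{Gam} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\mu_k(\lambda)=\inf_{\gamma\in\mathcal H}\max_\Sigma I_\lambda\circ\gamma$. By \eqref{low} and Lemmas \ref{up} and \ref{link},
\begin{equation}\label{mu}
kc_\infty+2\beta_k\le\mu_k(\lambda)\le kc_\infty+C/\log k .
\end{equation}
This level lies strictly above the values of $I_\lambda$ on $\gamma_0(\partial\Sigma)$, and strictly below its infimum on $\partial\Xi$. Hence the quantitative deformation lemma \cite[Lemma 2.3]{Wi} can be applied within $\mathcal H$, and it gives the following. If $t>0$ is small, $\gamma\in\mathcal H$ and $\max I_\lambda\circ\gamma\le\mu_k(\lambda)+t$, then there is $u$ with
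\begin{equation}\label{ps}
|I_\lambda(u)-\mu_k(\lambda)|\le2t,\quad\|I_\lambda'(u)\|\le8\sqrt t,\quad\operatorname{dist}\big(u,\ \gamma(\Sigma)\cap\{I_\lambda\ge\mu_k(\lambda)-t\}\big)\le2\sqrt t .
\end{equation}
Letting $t\to0$ we get a Palais-Smale sequence. Since
\[
I_\lambda(u)-\frac{I_\lambda'(u)[u]}{p+1}=\Big(\frac12-\frac1{p+1}\Big)\|u\|^2+\lambda\Big(\frac14-\frac1{p+1}\Big)D(u),
\]
the sequence is bounded if $p\ge3$, or if $D$ is bounded along it.

For $p<3$ we use Struwe's monotonicity argument \cite{St}. The functions $\mu_k$ are non-decreasing, so at almost every $\lambda\in(1,2)$ they are all differentiable. Fix such a $\lambda$ and put $K=\mu_k'(\lambda)+1$. For small $t$, choose $\gamma\in\mathcal H$ with $\max I_{\lambda+t/K}\circ\gamma\le\mu_k(\lambda)+t$. Then $D\le8K$ on $\gamma(\Sigma)\cap\{I_\lambda\ge\mu_k(\lambda)-t\}$. By \eqref{ps} and Lemma \ref{LD} i), $D(u)$ stays bounded.

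In both cases, Lemma \ref{LD} ii) and \eqref{mu} give critical points $u_k$ of $I_\lambda$ with
\[
0<\operatorname{dist}(I_\lambda(u_k),c_\infty\mathbb Z)\le C/\log k .
\]
They are non-zero, and infinitely many of them are distinct. For $p\ge3$ take $\lambda=1$. For $p<3$ apply the result to $2^{j/2}V$ for all $j\in\mathbb Z$.
\end{proof}

\begin{rem}\label{rem}
Consider \eqref{NLS} with $N\ge2$ and $p>1$ subcritical. Let $W$ be bounded, with $\inf W>-1$ and $W=O(|x|^{-1})$, and let it satisfy (L). The same proof gives infinitely many positive solutions, with the following changes.
\begin{itemize}
\item Replace $\frac14D(u)$ by $\frac12\int Wu^2$ and $S^2$ by $S^{N-1}$, and let $t\in\R^{N-2}$ in the definition of a circle. The dimensions $2k+N-1$ and $(N-1)(k-1)$ add up to the rank $(N+1)k$.
\item In Lemma \ref{up} use $\int|W|z^2\le Ck/R\le C/\log k$.
\item The negative part $W_-$ has compact support and $\sup W_-<1$. For $\QQ\in\Gamma$ we have $\chi_0=1$ on this support. So in (b) the term $\int W_-v^2$ is absorbed by the term $\|\chi_0v\|^2$ in the proof of Lemma \ref{Lz} iii).
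\end{itemize}
All Palais-Smale sequences are now bounded. This covers (V) for every $m\ge1$ and $\theta>0$.
\end{rem}

\section{Proof of Theorem \ref{T4}}

\subsection{Existence}

Let $\PP(P)$ be the orbit of $P\in\R^3$ under the rotation by $2\pi/k$ about the $x_3$-axis. Fix a large $\ell_1$ and put $Y_k=\{P:\ell(\PP(P))\ge\ell_1\}$. On $Y_k$ we have $R\ge\ell_1k/(2\pi)>2k$, so $\bar V^2\log k\to0$ uniformly as $k\to\infty$. Thus, for large $k$, these configurations lie in $\mathcal O$.

Put $f(P)=F(\PP(P))-kc_\infty$. Since $S\ge k\Psi(\ell)$ and $\ell_1$ is large, Lemma \ref{Lz} and \eqref{FI} give
\[
c\inf_{B_1(P)}V^2-Cke^{-\ell/2}\le f(P)\le k\big(C\bar V^2\log k-c\Psi(\ell)\big).
\]
Fix a large $k$. The upper bound shows that $f<0$ on $\partial Y_k$ and that $\limsup_{|P|\to\infty}f\le0$. The lower bound and (L) show that $f(t,0,0)>0$ for large $t$. So $f$ has an interior maximum.

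By the uniqueness of $w$, the function $F$ is invariant under the rotation and under cyclic relabelling. Hence, at $\PP(P)$, the vectors $\nabla_{P_i}F$ are rotations of $\nabla f(P)/k$, and they vanish at the maximum. Proposition \ref{red} gives a positive solution $u_k$. It is small on the axis and close to $U(0)$ at $P$, so it is not radial. Finally $|u_k|_2\to\infty$. \qed

\subsection{Non-existence}

Let $u$ be a positive solution, with $A$ large. The constants below are independent of $A$ and $u$. By standard regularity, $u\in C^2$ and $u\to0$ at infinity. The set
\[
K=\{u^{p-1}\ge\tfrac12+V\phi_u\}
\]
is compact and contains a maximum point $x_0$ of $u$. Put $M=u(x_0)\ge1$, $\bar R=\max_K|x|$ and $v=\min_KV$. Then $V\ge cv$ on $B_{\bar R+1}(0)$.

\medskip\noindent\emph{Step 1: a priori bounds.}
Since $-\Delta u\le u^p$, the mean of $u$ over $\partial B_t(y)$ is at least $u(y)-\frac{t^2}6\sup_{B_t(y)}u^p$. For $y=x_0$ and $t\le M^{-(p-1)/2}$ this is at least $M/2$. Hence $\phi_u(x_0)\ge cvM^{3-p}$. On the other hand $v\phi_u\le M^{p-1}$ on $K$. Therefore
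\begin{equation}\label{ap}
1\le M\le Cv^{-1/(2-p)},\qquad\phi_u\le Cv^{-1/(2-p)}\ \hbox{ on }K .
\end{equation}
In particular $v\le C$. So $\bar R\to\infty$ as $A\to\infty$, with $A\le C(\log\bar R)^\beta$ and $v\ge c(\log\bar R)^{-\beta}$.

For $x\in K$, let $y$ maximize $(1-|y-x|)^{2/(p-1)}u(y)$ on $B_1(x)$, and put $s=(1-|y-x|)/2$. Then $u(y)\ge c$, $s^2u(y)^{p-1}\ge\frac18$ and $u\le Cu(y)$ on $B_s(y)$. The same mean value bound gives
\begin{equation}\label{mass}
\int_{B_1(x)}u^2\ge c\,u(y)^{2-3(p-1)/2}\ge c .
\end{equation}

Let $\{P_1,\dots,P_k\}$ be a maximal subset of $K$ with mutual distances at least 2. We write $\Lambda$ for any quantity of the form $C(\log\bar R)^C$. Outside $K$ we have $-\Delta u+u/2\le0$, so $u\le CM\sum e^{-|x-P_i|/2}$ by comparison. Splitting the integral for $\phi_u(x)$ at distance 1 from $x$ gives $\phi_u(x)\le CAM^2+(1+|x-P_i|)\phi_u(P_i)$. Using \eqref{pack} and interior estimates, we get
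\begin{equation}\label{dec}
\phi_u\le\Lambda(1+d),\qquad u+|\nabla u|\le\Lambda e^{-d/4}.
\end{equation}

\noindent\emph{Step 2: the points form small clusters.}
Put $P_0=0$ and $\varrho=(\log\log\bar R)^2$. Start from the closed balls of radius $\varrho$ about $P_0,\dots,P_k$. Whenever two balls meet, replace them by a ball that contains both and whose radius is the sum of their radii. The process ends with disjoint closed balls.

Consider a final ball of radius $n\varrho$, with $n\ge2$. Go back through its history, always choosing the larger parent. This gives nested balls of radii $n_l\varrho$, each formed from $n_l$ of the points, with $n_1=2$ and $n_{l+1}\le2n_l$. Take $P_i$ in the first of them, with $i\ne0$. For each integer $2\le t\le n$, at least $t-1$ of the points $P_1,\dots,P_k$ are within distance $4t\varrho$ of $P_i$. By \eqref{mass}, $\phi_u(P_i)\ge cv\varrho^{-1}\log n$. So \eqref{ap} and the assumption on $\beta$ give
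\[
\log n\le C\varrho\,v^{-(3-p)/(2-p)}=o(\log\bar R).
\]
Thus all final balls have radius $o(\bar R)$.

Let $Y_i$ be the centre of the final ball containing $P_i$. Since $|P_i|\ge\bar R-2$ for some $i$, not all $Y_i$ equal $Y_0$. If $Y_i\ne Y_j$, the two balls are separated by a plane orthogonal to $\nu_{ij}=(Y_i-Y_j)/|Y_i-Y_j|$. Hence
\begin{equation}\label{sep}
\nu_{ij}\cdot(P_i-P_j)\ge2\varrho .
\end{equation}

\noindent\emph{Step 3: the clusters repel each other.}
Apply Lemma \ref{bal} with $V_2=0$, multiply by $Y_i-Y_0$ and sum over $i$. We obtain
\begin{equation}\label{vir}
\sum_{1\le i<j\le k}(Y_i-Y_j)\cdot(t_{ij}+f_{ij})+\sum_{i=1}^k(Y_i-Y_0)\cdot f_i=0 .
\end{equation}
Let $Y_i\ne Y_j$ and $l=|P_i-P_j|\ge2\varrho$. By \eqref{dec}, $|t_{ij}|\le\Lambda e^{-cl}$. In the integral $\nu_{ij}\cdot f_{ij}$, the region $B_1(P_i)\times B_1(P_j)$ contributes at least $cv^2l^{-3}$, by \eqref{mass} and \eqref{sep}. With $s=|x-P_i|+|y-P_j|$ we have $\nu_{ij}\cdot(x-y)\ge2\varrho-s$, so the integrand can be negative only for $s\ge2\varrho$. By \eqref{dec}, its negative part contributes at most $\Lambda e^{-c\varrho}l^{-3}$ from $s\le l/2$, and at most $\Lambda e^{-cl}$ from $s\ge l/2$. Since $\Lambda e^{-c\varrho}=o(v^2)$, we get
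\[
\nu_{ij}\cdot(t_{ij}+f_{ij})>0 .
\]

Next, $-\nabla V=q(x)x$, where $q>0$ and $q(x)\le C(1+|x-y|)^4q(y)$. If $Y_i\ne Y_0$, then
\[
\nu_{i0}\cdot f_i=\frac12\int_{\Omega_i}\phi_uu^2q\;\nu_{i0}\cdot x,\qquad\nu_{i0}\cdot x\ge2\varrho-|x-P_i| .
\]
By \eqref{mass}, $\phi_u\ge cv$ on $B_1(P_i)$. Arguing as before, $\nu_{i0}\cdot f_i\ge(cv-\Lambda e^{-c\varrho})q(P_i)>0$.

So all the terms of \eqref{vir} are non-negative and at least one is positive. This is a contradiction. \qed

\appendix
\section{Appendix}

Here we prove the estimate used in Lemma \ref{grad}. An \emph{arc} is a set of consecutive indices mod $k$.

\begin{prop}\label{PA}
Let $V$ be as in Theorem \ref{T1} and let $\PP$ satisfy \eqref{geo}. Then, for every arc $J$,
\[
\Big|\sum_{i\in J}\nabla_{P_i}(F-E)\Big|\le Ck^{-2m-\sigma}.
\]
\end{prop}

Under either hypothesis of Theorem \ref{T1} we can write $V=V_1+V_2$ as in Lemma \ref{bal}, with
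\begin{equation}\label{V12}
|V_1-a|x|^{-m}|+|x|\,|\nabla(V_1-a|x|^{-m})|+|x|\,|V_2|\le C|x|^{-m-\sigma}\qquad\hbox{for large }|x| .
\end{equation}
We apply that lemma to $u=z+w$. Recall that $e^{-L}=k^{-2m+o(1)}$. Hence
\[
\eps\le Ce^{-(1+\eta)L/2},\qquad\phi_u+|\nabla\phi_u|\le Cr^{-m}\log k .
\]
We call a family of vectors $(v_i)$ \emph{negligible} if $v_i=\sum_{j\ne i}v_{ij}+v_i'$, where
\begin{equation}\label{neg}
v_{ij}=-v_{ji},\qquad|v_{ij}|\le Ck^{-2m-\sigma}|i-j|^{-2},\qquad|v_i'|\le Ck^{-2m-1-\sigma}.
\end{equation}

\begin{lem}\label{A1}
The family $\nabla_{P_i}F+\int_{\Omega_i}I'(u)\nabla u$ is negligible.
\end{lem}

\begin{proof}
By \eqref{gradF} it equals $\sum_j\beta_{ij}$, where
\[
\beta_{ij}=\int(c_j\cdot Z_j)\big(\mathbf 1_{\Omega_i}\nabla u-\nabla U_i-\delta_{ij}\nabla w\big).
\]
Since $\sum_i\beta_{ij}=0$ for each $j$, we have $\sum_j\beta_{ij}=\sum_{j\ne i}(\beta_{ij}-\beta_{ji})$. For $i\ne j$ we have $|x-P_j|\ge|P_i-P_j|/2$ on $\Omega_i$, and $|Z_j|\le Ce^{-p|x-P_j|}$. So $|\beta_{ij}|\le C\eps e^{-|P_i-P_j|/2}$, and \eqref{geo} gives \eqref{neg}.
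\end{proof}

\begin{lem}\label{A2}
The family $\sum_{j\ne i}t_{ij}-\sum_{j=i\pm1}\nabla_{P_i}\Psi(|P_i-P_j|)$ is negligible.
\end{lem}

\begin{proof}
On $\Omega_i\cap\Omega_j$ we have $d\ge l/2$, where $l=|P_i-P_j|$. By \eqref{pack}, the integrals of $\omega z$, $\omega^2$ and $z^2$ over this face are at most $Ce^{-l/2}$, $Ce^{-\eta l/2}$ and $Cl^5e^{-l}$ respectively. Moreover
\[
|\mathbb T(u)-\mathbb T(z)|+|V_1|\phi_uu^2\le C\big(\eps\omega z+\eps^2\omega^2+|\phi_u|_\infty z^2\big),\qquad|\mathbb T(z)|\le Cz^2 .
\]
So, with errors allowed by \eqref{neg}, we may discard $t_{ij}$ if $|i-j|\ge2$, and replace it by $\int_{\Omega_i\cap\Omega_j}\mathbb T(z)\nu$ if $j=i\pm1$.

Let $j=i\pm1$, and let $H$ be the half-space $\{U_j\le U_i\}$. By \eqref{geo}, the points of $\partial H$ within $0.6L$ of $P_i$ are at distance at least $1.3L$ from all the other centres. So they lie on the face, and there $z-U_i-U_j$ and its gradient are $O(L^2e^{-1.3L})$. The remaining parts of the face and of $\partial H$ contribute $O(e^{-1.1L})$. Thus, up to $O(k^{-2m-\sigma})$, $t_{ij}$ equals
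\[
\int_{\partial H}\mathbb T(U_i+U_j)\nu=\int_H\big(U_i^p+U_j^p-(U_i+U_j)^p\big)\nabla(U_i+U_j).
\]
On $H$ the integrand is $-U_jZ_i+O((U_iU_j)^{1+\eta})$. Outside $H$ we have $|U_jZ_i|\le C(U_iU_j)^{1+\eta}$. Finally, $\int(U_iU_j)^{1+\eta}\le Ce^{-(1+\eta/2)L}$ and $-\int U_jZ_i=\nabla_{P_i}\Psi(|P_i-P_j|)$.
\end{proof}

\begin{lem}\label{A3}
Let $E_1$ be the sum of the last two terms of \eqref{E}. The family $\sum_{j\ne i}f_{ij}+f_i+\nabla_{P_i}E_1$ is negligible.
\end{lem}

\begin{proof}
We have $|\mathbf 1_{\Omega_i}u-U_i|\le Ck^{-\sigma}e^{-\sigma|x-P_i|}$. Let $q_i$ and $q_i'$ be the value and the gradient of $a|x|^{-m}$ at $P_i$. Use \eqref{V12} for $|x-P_i|\le\sqrt k$, and the exponential decay elsewhere. This gives
\begin{align*}
\mathbf 1_{\Omega_i}Vu^2&=q_iU_i^2+O\big(k^{-m-\sigma}e^{-\sigma|x-P_i|}\big),\\
\mathbf 1_{\Omega_i}u^2\nabla V_1&=q_i'U_i^2+O\big(k^{-m-1-\sigma}e^{-\sigma|x-P_i|}\big).
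\end{align*}
By Newton's theorem, the radial densities $U_i^2$ and $U_j^2$ interact as point charges, up to $O(e^{-c|P_i-P_j|})$. Hence
\begin{align*}
f_{ij}&=-\tfrac12|U|_2^4\,q_iq_j\nabla G(P_i-P_j)+O\big(k^{-2m-\sigma}|i-j|^{-2}\big),\\
f_i&=-\tfrac12q_i'\Big(q_i\int U^2\,G*U^2+|U|_2^4\sum_{j\ne i}q_jG(P_i-P_j)\Big)+O\big(k^{-2m-1-\sigma}\log k\big).
\end{align*}
The last error includes the term with $V_2$, by \eqref{V12}. The main terms add up to $-\nabla_{P_i}E_1$, and the errors in $f_{ij}$ are antisymmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
By Lemmas \ref{bal}, \ref{A1}, \ref{A2} and \ref{A3}, the family $\nabla_{P_i}(F-E)$ is negligible. When we sum it over $J$, the $v_{ij}$ with $i,j\in J$ cancel. There are at most $2n$ pairs $i\in J$, $j\notin J$ with $|i-j|=n$. So the sum is $O(k^{-2m-\sigma}\log k)$, and it remains to decrease $\sigma$.
\end{proof}

\end{document}
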